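\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb R}
\def\eb{\mathop{\mathrm{e}_b}\nolimits}
\def\p{\mathsf p}
\def\q{\mathsf q}
\def\D{\mathsf D}
\def\Len{\mathsf L}
\def\U{\mathsf U}
\def\Proj{\mathsf P}

\title[The spectrum of the quantum Dehn twist]{A short proof of Kashaev's theorem on the spectrum of the quantum Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kashaev's eigenvectors are shown to diagonalize the quantum Dehn twist and to form a complete orthogonal system, both for real $b$ and for $|b|=1$. The proof uses the functional equations of the quantum dilogarithm and none of its integral identities. One pair of residues gives the eigenvalue and the spectral measure. Completeness follows from a contour shift in the spectral variable.
\end{abstract}
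\maketitle

\section{Introduction}

In quantum Teichm\"uller theory the Dehn twist of an annulus is a unitary operator in $L^2(\R)$ which commutes with the quantized length of the core curve. The joint spectral decomposition of these operators is the main result, Theorem~1, of Kashaev's paper \cite{K00}. It is stated there without proof, for coupling constants $b$ on the positive axis or on the unit circle.

Kashaev's derivation appeared in \cite{K01}. Derkachov and Faddeev \cite[Appendix~A]{DF} give a detailed derivation of orthogonality and completeness, by a distributional calculation with singular cases of the integral Ramanujan formula. The Dehn twist eigenvalue is a limiting case of the non-compact Bailey lemma, which rests on the integral Saalsch\"utz formula, see \cite[section~3.1]{K08}. For real $b$ there are also proofs in the Hilbert space setting. Faddeev and Takhtajan \cite{FT} construct Jost solutions and the resolvent of the length operator. Schrader and Shapiro \cite{SS} treat arbitrary rank, using Baxter operators and integral identities derived from the pentagon equation.

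The proof below needs no pentagon equation, summation formula, Jost solution or resolvent. It has three steps.
\begin{enumerate}
\item By Liouville's theorem, the twist multiplies each of Kashaev's vectors by a constant. The constant is read off from the residues at the two real poles of the wave function.
\item The twist preserves the norm of a wave packet. After many twists only the same residues contribute to that norm. This gives orthogonality and the measure.
\item The projection onto the span of the eigenvectors commutes with the position operator, and this forces it to be the identity.
\end{enumerate}

Several ingredients are known. The residue asymptotics~\eqref{eq:asw} is a variant of \cite[Lemma~4.1]{FT}. Isometry of an eigenfunction transform is deduced from large time behavior in Ruijsenaars' work on difference operators \cite{R01}; here the twist itself serves as the dynamics. Difference equations in the spectral variable occur in \cite{KLS,R11}, and our use of them is a form of the Christoffel--Darboux argument. Comparing two solutions through their periodic ratio, and continuing analytically in $b$, are standard devices. The contribution of this paper is to combine these tools so that no integral has to be evaluated.

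Section~\ref{sec:qdl} lists the facts about the quantum dilogarithm that we use. Section~\ref{sec:problem} states the theorem and deals with the length operators. The first step is made in section~\ref{sec:twist}, and the other two in section~\ref{sec:unitary}.

\section{Quantum dilogarithm}\label{sec:qdl}

For $\Re b>0$ put
\[
c_b\equiv i(b+b^{-1})/2,\qquad \gamma\equiv\Im c_b>0 .
\]
Faddeev's function
\begin{equation}\label{eq:def}
\eb(z)\equiv\exp\left(\frac14\int_{\R+i0}\frac{e^{-2izy}\,dy}{\sinh(yb)\sinh(y/b)\,y}\right),\qquad|\Im z|<\gamma,
\end{equation}
is jointly holomorphic in $b$ and $z$, and extends meromorphically to all $z$. We need only its elementary properties, see \cite{FKV}:
\begin{description}
\item[poles and zeros] the poles are $c_b+imb+inb^{-1}$ with integers $m,n\ge0$, and the zeros are their negatives;
\item[inversion relation]
\begin{equation}\label{eq:inv}
\eb(z)\eb(-z)=e^{i\pi z^2-i\pi(1+2c_b^2)/6};
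\end{equation}
\item[functional equations]
\begin{equation}\label{eq:shift}
\eb(z-ib^{\pm1}/2)=(1+e^{2\pi b^{\pm1}z})\eb(z+ib^{\pm1}/2);
\end{equation}
\item[unitarity] $\overline{\eb(z)}=1/\eb(\bar z)$ provided that
\begin{equation}\label{eq:regime}
(1-|b|)\Im b=0;
\end{equation}
\item[behavior at infinity] uniformly in every horizontal strip,
\begin{equation}\label{eq:lim}
\eb(z)\to1\quad\text{as}\quad\Re z\to-\infty.
\end{equation}
\end{description}
To see the last property, move the contour in eqn~\eqref{eq:def} to $\R+i\epsilon$ with small $\epsilon>0$. The integral is then $O(e^{2\epsilon\Re z})$ in closed substrips of $|\Im z|<\gamma$, locally uniformly in $b$. Other strips are reached by eqn~\eqref{eq:shift}.

It is convenient to work with the double sine function
\[
S(z)\equiv\eb(z+c_b)\,e^{-i\pi(z+c_b)^2/2+i\pi(1+2c_b^2)/12}.
\]
Its poles are $imb+inb^{-1}$, $m,n\ge0$, and its zeros lie in $\Im z\le-2\gamma$. Eqns~\eqref{eq:inv} and~\eqref{eq:shift} become
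\begin{equation}\label{eq:S}
S(-z)S(z-2c_b)=1,\qquad S(z-ib^{\pm1})=2i\sinh(\pi b^{\pm1}z)\,S(z).
\end{equation}
Applying both shifts to $S(z-2c_b)$, we find
\begin{equation}\label{eq:nu}
S(2z)S(-2z)=1/\nu(z),\qquad \nu(z)\equiv4\sinh(2\pi bz)\sinh(2\pi b^{-1}z).
\end{equation}
In particular, the pole of $S$ at the origin is simple, with residue $\varepsilon/(2\pi i)$ where $\varepsilon^2=1$. Under condition~\eqref{eq:regime} we also have $\overline{S(z)}=S(-\bar z)$, so that
\begin{equation}\label{eq:mod}
|S(\pm2s)|^2=1/\nu(s),\qquad s>0.
\end{equation}
Finally, by eqns~\eqref{eq:inv} and~\eqref{eq:lim}, in every horizontal strip
\begin{equation}\label{eq:size}
|S(z)|\asymp e^{-\pi(\gamma+\Im z)|\Re z|},\qquad|\Re z|\to\infty,
\end{equation}
where $\asymp$ means that the ratio of the two sides stays between positive constants.

\section{The spectral problem}\label{sec:problem}

Let $\q=x$ and $\p=(2\pi i)^{-1}d/dx$ in $L^2(\R)$. The Fourier transformation $\hat f(k)=\int f(x)e^{-2\pi ikx}dx$ turns $\p$ into multiplication by $k$. For $b$ satisfying~\eqref{eq:regime}, the Dehn twist and the length operators of \cite{K00} are
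\[
\D\equiv e^{2\pi i(\q^2-c_b^2)}\eb(\p+\q),\qquad
\Len^\pm\equiv2\cosh(2\pi b^{\pm1}\q)+e^{2\pi b^{\pm1}\p}.
\]
Since $\p+\q=e^{-i\pi\q^2}\p\, e^{i\pi\q^2}$, we have
\begin{equation}\label{eq:D}
\D=e^{-2\pi ic_b^2}\,e^{i\pi\q^2}\eb(\p)\,e^{i\pi\q^2}.
\end{equation}
This operator is unitary. By eqns~\eqref{eq:inv},~\eqref{eq:lim} and Cauchy's estimates, all derivatives of $\eb$ are polynomially bounded on $\R$, so $\D$ also acts on tempered distributions. The operators $e^{2\pi b^{\pm1}\p}$ act on functions holomorphic in the lower half-plane by the shifts $x\mapsto x-ib^{\pm1}$.

Kashaev's wave function is
\begin{equation}\label{eq:psi}
\psi_s(x)\equiv\frac{\eb(s+x+c_b)}{\eb(s-x-c_b)}\,e^{-2\pi i(x+c_b)s}=S(x+s)S(x-s),
\end{equation}
where the second form follows from eqn~\eqref{eq:inv}. It is even in $s$. For real $s$ it is holomorphic in $\Im x<0$, and the vector $|\alpha_s\rangle$ is the tempered distribution $\psi_s(x-i0)$. Define the wave packets
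\[
\U f\equiv\int_0^\infty|\alpha_s\rangle f(s)\nu(s)\,ds,\qquad f\in C_c^\infty(0,\infty).
\]

\begin{theorem}[Kashaev]\label{thm}
Let $\Re b>0$ and $(1-|b|)\Im b=0$. Then for all real $s$
\begin{equation}\label{eq:eigen}
\Len^\pm|\alpha_s\rangle=2\cosh(2\pi b^{\pm1}s)|\alpha_s\rangle,\qquad
\D|\alpha_s\rangle=e^{2\pi i(s^2-c_b^2)}|\alpha_s\rangle,
\end{equation}
and $\U$ extends to a unitary operator from $L^2((0,\infty),\nu(s)ds)$ onto $L^2(\R)$. In Dirac's notation the equalities $\U^*\U=1$ and $\U\U^*=1$ read
\[
\langle\alpha_r|\alpha_s\rangle=\nu(s)^{-1}\delta(r-s)\quad(r,s>0),\qquad
\int_0^\infty|\alpha_s\rangle\nu(s)\,ds\,\langle\alpha_s|=1 .
\]
\end{theorem}

The rest of this section holds for any $b$ with $\Re b>0$.

\subsection{Difference equations}

From eqns~\eqref{eq:S} and~\eqref{eq:psi} we get at once
\begin{gather}
\psi_s(x-ib^{\pm1})=\bigl(2\cosh(2\pi b^{\pm1}s)-2\cosh(2\pi b^{\pm1}x)\bigr)\psi_s(x),\label{eq:L}\\
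\psi_{s\pm ib/2}(x-ib/2)=2i\sinh(\pi b(x\mp s))\,\psi_s(x).\label{eq:half}
\end{gather}
Eqn~\eqref{eq:L} is the assertion of the theorem about $\Len^\pm$.

\subsection{The two residues}

For real $s$ put $g_s^\pm(x)\equiv e^{\pm i\pi x^2}\psi_s(x)$. By eqn~\eqref{eq:size},
\begin{equation}\label{eq:gsize}
|g_s^\pm(x)|\asymp e^{-2\pi(\gamma+\Im x)|\Re x|\mp2\pi\Re x\,\Im x},\qquad|\Re x|\to\infty,
\end{equation}
uniformly for bounded $s$ and $\Im x$. Therefore the integrals
\begin{equation}\label{eq:w}
w_s^\pm(k)\equiv\int_{\R-it}g_s^\pm(x)e^{-2\pi ikx}\,dx,\qquad t>0,\quad 2t+|\Im k|<\gamma,
\end{equation}
converge absolutely, are holomorphic in $k$, and do not depend on $t$. On the real axis they are the Fourier transforms of $e^{\pm i\pi\q^2}|\alpha_s\rangle$.

Let $s>0$ and $\delta\equiv\frac13\min(\Re b,\Re b^{-1})$. For $k\ge0$ take $t=\delta$. For $k<0$ move the contour up to $\R+i\delta$, which crosses only the simple poles $x=\pm s$. With $\theta$ the Heaviside function, the result is
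\begin{equation}\label{eq:asw}
w_s^\pm(k)=\theta(-k)\,\varepsilon e^{\pm i\pi s^2}\bigl(S(2s)e^{-2\pi iks}+S(-2s)e^{2\pi iks}\bigr)+r_s^\pm(k),
\end{equation}
where $|r_s^\pm(k)|\le Ce^{-2\pi\delta|k|}$ for real $k$, uniformly for $s$ in compact subsets of $(0,\infty)$.

\section{The eigenvalue of the Dehn twist}\label{sec:twist}

By eqn~\eqref{eq:D}, the second equation in~\eqref{eq:eigen} is a case of the following identity.

\begin{proposition}\label{prop:twist}
For $\Re b>0$ and all real $s,k$,
\[
\eb(k)\,w_s^+(k)=e^{2\pi is^2}w_s^-(k).
\]
\end{proposition}

\begin{proof}
Both sides are even and continuous in $s$. They are also holomorphic in $b$: on the contour in eqn~\eqref{eq:w} the arguments $x\pm s+c_b$ of $\eb$ lie inside the strip of eqn~\eqref{eq:def}, where our estimates are locally uniform in $b$. So we may assume that $s>0$ and $0<b<1/20$. Then
\[
10<\gamma<1/b .
\]
Put $\lambda\equiv2\cosh(2\pi bs)$. By eqn~\eqref{eq:L}, the function $g=g_s^\pm$ satisfies
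\begin{equation}\label{eq:xeq}
e^{\mp2\pi b(x-ib/2)}g(x-ib)+2\cosh(2\pi bx)g(x)=\lambda g(x).
\end{equation}
Integrating against $e^{-2\pi ikx}$ over $\R-i$, we see that for real $k$ the function $w=w_s^\pm$ satisfies
\begin{equation}\label{eq:keq}
\bigl(1+e^{2\pi b(k\mp ib/2)}\bigr)w(k\mp ib)+w(k\pm ib)=\lambda w(k).
\end{equation}
By eqn~\eqref{eq:shift},
\[
\bigl(1+e^{2\pi b(k-ib/2)}\bigr)\eb(k)=\eb(k-ib),\qquad
\eb(k)=\bigl(1+e^{2\pi b(k+ib/2)}\bigr)\eb(k+ib).
\]
Hence $u(k)\equiv\eb(k)w_s^+(k)$ solves eqn~\eqref{eq:keq} with the \emph{lower} signs, as $w_s^-$ does. Let us show that these two solutions are proportional.

In the strip $|\Im k|\le1$ we have $|w_s^+(k)|\le C_te^{-2\pi t\Re k}$ for each $0<t\le3$, by eqn~\eqref{eq:w}, and $|\eb(k)|\le C(1+e^{2\pi\Re k})$, by eqns~\eqref{eq:inv},~\eqref{eq:lim}. Thus $u$ is holomorphic there, and $|u(k)|\le C'_te^{-2\pi t\Re k}$ for each $0<t\le2$. It follows that
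\[
h(x)\equiv\int_\R u(k)e^{2\pi ikx}\,dk
\]
is holomorphic in $-2<\Im x<0$ and bounded in closed substrips. The same bounds allow us to shift the contour by $\pm ib$, which turns eqn~\eqref{eq:keq} back into eqn~\eqref{eq:xeq}. So $h$ and $g_s^-$ solve the same first order equation, namely eqn~\eqref{eq:xeq} with the lower sign.

The function $g_s^-$ has no zeros in $-2<\Im x<0$. The ratio $h/g_s^-$ is therefore holomorphic and $ib$-periodic, and has a Laurent expansion $\sum_na_ne^{2\pi nx/b}$. By eqn~\eqref{eq:gsize} it is $O(e^{2\pi\gamma|\Re x|})$ in closed substrips. Since $\gamma<1/b$, Cauchy's estimates give $a_n=0$ for $n\ne0$. Thus $h=a_0g_s^-$, and Fourier inversion on the line $\R-i$ gives $u=a_0w_s^-$.

Now let $k\to-\infty$ in the last equality. Then $\eb(k)\to1$, while the bracket in eqn~\eqref{eq:asw} is a nonzero periodic function of $k$. Hence $e^{i\pi s^2}=a_0e^{-i\pi s^2}$.
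\end{proof}

\section{Orthogonality and completeness}\label{sec:unitary}

From now on condition~\eqref{eq:regime} is assumed. Denote by $\|\cdot\|_\nu$ the norm in $L^2((0,\infty),\nu(s)ds)$.

\subsection{Iterating the twist}

\begin{proposition}\label{prop:orth}
For $f\in C_c^\infty(0,\infty)$ we have $\U f\in L^2(\R)$ and $\|\U f\|=\|f\|_\nu$.
\end{proposition}

\begin{proof}
For integers $n\ge0$ put
\[
f_n(s)\equiv e^{2\pi ins^2}f(s),\qquad
F_n^\pm(s)\equiv\varepsilon e^{i\pi s^2}S(\pm2s)\nu(s)f_n(s),
\]
extended by zero to $s\le0$. By eqn~\eqref{eq:mod}, $\|F_n^\pm\|=\|f\|_\nu$. By eqn~\eqref{eq:asw}, the Fourier transform of $e^{i\pi\q^2}\U f_n$ is
\begin{equation}\label{eq:three}
\theta(-k)\widehat{F_n^+}(k)+\theta(-k)\widehat{F_n^-}(-k)+\int_0^\infty r_s^+(k)f_n(s)\nu(s)\,ds .
\end{equation}
This function is square integrable, so $\U f_n\in L^2(\R)$. Proposition~\ref{prop:twist} gives $\U f_n=(e^{2\pi ic_b^2}\D)^n\U f$. Hence the norm of~\eqref{eq:three} equals $\|\U f\|$ for every $n$.

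Let $n\to\infty$. The third term tends to zero pointwise, by the Riemann--Lebesgue lemma in the variable $s^2$. It is dominated by $Ce^{-2\pi\delta|k|}$, so it tends to zero in norm. Next, for $k\le0$ the phase of
\[
\widehat{F_n^\pm}(k)=\int_0^\infty e^{2\pi i(ns^2-ks)}F_0^\pm(s)\,ds
\]
has first derivative at least $c(n+|k|)$ on the support of $f$, with $c>0$, and second derivative $4\pi n$. One integration by parts gives $|\widehat{F_n^\pm}(k)|\le C/(n+|k|)$. Thus $\widehat{F_n^\pm}\to0$ in $L^2(-\infty,0)$. The first term in~\eqref{eq:three} therefore tends to zero, and by Plancherel's theorem the norm of the second tends to $\|f\|_\nu$.
\end{proof}

\subsection{A contour shift in the spectral variable}

We now know that $\U$ extends to an isometry, so $\Proj\equiv\U\U^*$ is the orthogonal projection onto its range. For a Schwartz function $\phi$ and real $s$ put
\[
\tilde\phi(s)\equiv\int_\R\phi(x)\psi_s(x-i0)\,dx=\tilde\phi(-s).
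\]
Since $\overline{\psi_s(x-i0)}=\psi_s(-x-i0)$, the operator $\U^*$ maps $\phi(-x)$ to $\tilde\phi$. In particular $\|\tilde\phi\|_\nu<\infty$, and the Schwartz kernel $P(x,y)$ of $\Proj$ is determined by
\begin{equation}\label{eq:kernel}
\iint P(x,y)\phi(x)\chi(-y)\,dx\,dy=\frac12\int_\R\tilde\phi(s)\tilde\chi(s)\nu(s)\,ds .
\end{equation}

\begin{proposition}\label{prop:compl}
$\Proj=1$.
\end{proposition}

\begin{proof}
For $\phi\in C_c^\infty(\R)$ put $\phi_\pm(x)\equiv e^{\pm\pi bx}\phi(x)$ and
\[
J_\phi(s)\equiv\int_\R\phi(x)\psi_s(x-ib/2)\,dx .
\]
This function is even and holomorphic in the strip $|\Im s|<\Re b/2$. As $s$ approaches either edge, just one simple pole of the integrand approaches the real axis. So near the edges $J_\phi$ is a Cauchy integral with a smooth compactly supported density, and it is continuous in the closed strip. By eqn~\eqref{eq:half} its boundary values are
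\begin{equation}\label{eq:edge}
J_\phi(s\pm ib/2)=i\bigl(e^{\mp\pi bs}\tilde\phi_+(s)-e^{\pm\pi bs}\tilde\phi_-(s)\bigr),\qquad s\in\R .
\end{equation}
The first form of $\psi_s$ in eqn~\eqref{eq:psi}, together with eqn~\eqref{eq:lim}, shows that uniformly in the strip
\begin{equation}\label{eq:ends}
e^{-\pi s/b}J_\phi(s)=\hat\phi(s)+o(1)\to0,\qquad\Re s\to-\infty .
\end{equation}

Take another function $\chi\in C_c^\infty(\R)$ and consider
\[
T(s)\equiv2\sinh(2\pi s/b)\,J_\phi(s)J_\chi(s).
\]
By eqn~\eqref{eq:ends} it tends to zero at the left end of the strip and, being odd, also at the right end. When eqn~\eqref{eq:edge} is substituted into the difference of its boundary values, the mixed terms cancel:
\[
T(s-ib/2)-T(s+ib/2)=\nu(s)\bigl(\tilde\phi_+(s)\tilde\chi_+(s)-\tilde\phi_-(s)\tilde\chi_-(s)\bigr).
\]
The right hand side is integrable over $\R$, and its integral vanishes by Cauchy's theorem applied to $T$. As $\phi$ and $\chi$ are arbitrary, eqn~\eqref{eq:kernel} gives
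\[
\sinh(\pi b(x-y))\,P(x,y)=0 .
\]

Since $\Re b>0$, the function $(e^{itx}-e^{ity})/\sinh(\pi b(x-y))$ is smooth on $\R^2$ for each real $t$. Multiplying by it, we see that $\Proj$ commutes with all operators $e^{it\q}$. So $\Proj$ is a multiplication operator and, being a projection, it multiplies by the indicator function of a measurable set $E$. Every $\U f$ then vanishes almost everywhere outside $E$.

Given $x_0\in\R$, choose $s_0>|x_0|$. The function $\psi_s(x)$ is continuous and nonzero near $(s_0,x_0)$. For a sufficiently narrow bump function $f\ge0$ at $s_0$, the packet $\U f$ is therefore continuous and nonzero near $x_0$. Thus $E$ has full measure in a neighborhood of every point, and $\Proj=1$.
\end{proof}

Eqn~\eqref{eq:L} and Propositions~\ref{prop:twist}--\ref{prop:compl} prove Theorem~\ref{thm}.

The eigenvalue equations now also have an operator form. The operator $\U^*\D\U$ is multiplication by $e^{2\pi i(s^2-c_b^2)}$. If $\phi$ lies in the usual dense domain, spanned by the functions $x^ne^{-x^2+cx}$ with $n\ge0$ and $c\in\mathbb C$, then eqn~\eqref{eq:L} and a contour shift in $(\U^*\phi)(s)=\int\phi(-x)\psi_s(x-i0)\,dx$ give
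\[
\U^*\Len^\pm\phi=2\cosh(2\pi b^{\pm1}s)\,\U^*\phi .
\]

\section{Conclusion}

The spectral data of the quantum Dehn twist are determined by the two real poles of $S(x+s)S(x-s)$. The eigenvalue is the value of the Gaussian factor $e^{2\pi i(x^2-c_b^2)}$ at these poles, and $\nu(s)^{-1/2}$ is $2\pi$ times the modulus of either residue. Once isometry is known, completeness requires no second computation of a normalization constant, because a projection which is a multiplication operator takes only the values $0$ and $1$. Self-adjointness of the length operators is never used, which is why one argument covers both real $b$ and $|b|=1$.

\end{document}
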